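\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large\bf WELDED CROSSING CHANGES, COMMUTATORS\\ AND UNKNOTTING NUMBERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The welded unknotting number of a classical knot can be smaller than its
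ordinary unknotting number, by an arbitrarily large amount. We prove that any
two knots of bridge number at most $b$ differ by at most $b-1$ welded crossing
changes, and that the welded unknotting number is at most the proper rational
unknotting number. Thus every $2$-bridge knot has welded unknotting number one,
and the signature and linking form criteria do not extend to the welded
setting. Scharlemann's theorem does extend: a classical knot of welded
unknotting number one is prime.
\end{abstract}

\section{Introduction}

Welded knots are virtual knots considered up to one further move, which lets a
strand pass over a virtual crossing \cite{FRR,Sa1}. Classical knots embed into
welded knots \cite{GPV}, and Satoh \cite{Sa2} showed that crossing changes
unknot every welded knot. A classical knot $K$ therefore has, besides its
unknotting number $u(K)$, a \emph{welded unknotting number} $u_w(K)\le u(K)$,
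for which the intermediate diagrams may be welded. In the same way one obtains
the \emph{welded Gordian distance} $d_w(K,K')$.

The basic problem about $u_w$ is whether it agrees with $u$ on classical knots.
As far as we know, this has remained open. The known estimates for $u_w$ come
from descending diagrams on one side and from colourings on the other (see
\cite{Sa2,LLW}), and they do not separate the two invariants. We answer the
question in the negative, by means of two general upper bounds.

\begin{theorem}\label{tA}
If $K$ and $K'$ have bridge number at most $b$, then $d_w(K,K')\le b-1$. In
particular, $u_w(K)$ is smaller than the bridge number of $K$.
\end{theorem}

A \emph{proper rational replacement} exchanges a rational tangle in a knot for
another rational tangle which joins the four endpoints in the same pairs. The
least number $u_q(K)$ of such replacements needed to unknot $K$ is the
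\emph{proper rational unknotting number} \cite{ILM}.

\begin{theorem}\label{tB}
Every classical knot satisfies $u_w(K)\le u_q(K)$.
\end{theorem}

It follows that neither Murasugi's signature bound \cite{Mu} nor Lickorish's
linking form criterion \cite{Li} holds for $u_w$. Wendt's bound \cite{We} does
hold, and it shows that Theorem \ref{tA} is sharp for every $b$. We also prove
that the theorem of Scharlemann \cite{Sch} on composite knots remains true.

\begin{theorem}\label{tC}
If $K_1$ and $K_2$ are non-trivial classical knots, then $u_w(K_1\#K_2)\ge2$.
\end{theorem}

Here are some of the values which result ($m,n\ge1$; see \S\ref{sApp}).
\begin{equation}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c||c|c|c|c|c}
K & T(2,2n+1) & 7_4 & 9_{49} & 4_1\#5_1 & \#^m\,T(2,6n+3)\\ \hline\hline
u(K) & n & 2 & 3 & 3 & m(3n+1)\\
u_w(K) & 1 & 1 & 2 & 2 & m
\end{array}
\end{equation}

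The closest earlier work is that of Joseph, Klug, Ruppik and Schwartz
\cite{JKRS} on the Casson--Whitney number of $2$-knots. They bound it from
below by a number of commutation relations between meridians, and for ribbon
$2$-knots from above by the fusion number. We use their lower bound, and the
device of making one meridian central. Theorem \ref{tA} is a counterpart of
their upper bound. It is not a consequence of it, since a regular homotopy of
surfaces need not be given by welded diagrams. The step which produces actual
crossing changes is Proposition \ref{pOne}: in a suitably prepared diagram, one
crossing change inserts arbitrarily many conjugates of a commutator at once.

\section{Preliminaries and notation}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and denote by $\ncl{S}$ the
normal closure of $S$. The double branched cover of a classical knot $K$ is
denoted by $D_K$.

A \emph{Gauss diagram} is an oriented circle with finitely many signed arrows.
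Each arrow represents a classical crossing, and runs from the overcrossing (its
\emph{tail}) to the undercrossing (its \emph{head}). Every Gauss diagram
determines a welded knot, and the following moves, in both directions, preserve
this knot (see \cite{GPV,MY}).
\begin{itemize}
\item[(OC)] Exchange two adjacent tails.
\item[(R1)] Delete an arrow whose head and tail are adjacent.
\item[(R2)] Delete two arrows of opposite signs with adjacent tails and
adjacent heads.
\item[(R3)] Let $\alpha,\beta$ be arrows of equal sign with adjacent tails, and
let $\gamma$ be a third arrow. If the head of $\alpha$ lies immediately before
the tail of $\gamma$, and the head of $\beta$ immediately before the head of
$\gamma$, move these two heads past the respective ends of $\gamma$.
\end{itemize}
The first move is the one specific to welded knots. The last is the braid-like
third Reidemeister move; by (OC) the order of the tails of $\alpha$ and $\beta$
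in it is irrelevant.

A \emph{crossing change} reverses the direction and the sign of one arrow. The
distance $d_w(K,K')$ is the least number of crossing changes in a sequence of
crossing changes and welded equivalences from $K$ to $K'$, and $u_w(K)$ is the
distance from $K$ to the unknot.

The \emph{group} $G(K)$ has a generator for each of the arcs into which the
heads cut the circle. An arrow of sign $\varepsilon$, with tail on the arc $y$
and head between the consecutive arcs $x$ and $x'$, gives the relation
$x'=x^{y^\varepsilon}$. The conjugates of the generators are called
\emph{meridians}. The group and its set of meridians are invariants of the
welded knot, and they have their usual meaning if $K$ is classical.

An \emph{overpass} is an interval of the circle without heads, and an
\emph{underpass} is an interval without tails. Both may contain no arrow ends
at all. A knot has bridge number at most $b$ if and only if it has a classical
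diagram which is a union of $b$ overpasses and $b$ underpasses.

\section{Word presentations}

Let $F$ be the free group on $x_1,\dots,x_n$, with indices taken modulo $n$. To
a tuple $w=(w_1,\dots,w_n)$ of words we assign a Gauss diagram. Divide the
circle into consecutive intervals
\[
X_1,\ W_1,\ X_2,\ W_2,\ \dots,\ X_n,\ W_n\,.
\]
For each letter $x_j^\varepsilon$ of $w_i$ draw an arrow of sign $\varepsilon$
with tail in $X_j$ and head in $W_i$, the heads being ordered as the letters
are. By (OC) and (R2), the resulting welded knot $K(w)$ depends only on
$w\in F^n$. Any diagram divided alternately into overpasses $X_i$ and
underpasses $W_i$ is of this form. Its group is
\[
G(K(w))=F/\ncl{r_1,\dots,r_n},\qquad\mbox{where}\quad
r_i=r_i(w)=x_{i+1}^{-1}\,x_i^{w_i}\,.
\]
For a classical diagram this is the over presentation of the knot group, and we
shall use the following fact \cite[Chapter VI]{CF}:
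\begin{equation}\label{red}
\mbox{\em if the diagram is classical, each $r_i$ is a consequence of the
other $n-1$ relators.}
\end{equation}

The next lemma is a form of the head--tail exchange in the arrow calculus of
Meilhan and Yasuhara \cite{MY}.

\begin{lemma}\label{lMoves}
The welded knot $K(w)$ does not change if one entry $w_i$ is replaced
\begin{itemize}
\item[(a)] by $x_i^{\pm1}w_i$, or
\item[(b)] by an element congruent to $w_i$ modulo $\ncl{r_j(w):j\ne i}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (OC) and (R1).

For (b), suppose first that the tail of an arrow $\gamma$ lies immediately
after the head of another arrow $\alpha$, of sign $\varepsilon$. By (R2), add
two arrows with tails next to the tail of $\alpha$ and heads immediately before
the head of $\gamma$, their signs being $-\varepsilon,\varepsilon$ in this
order. Apply (R3), with the second new arrow as $\beta$. The tail of $\gamma$
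has now passed backwards over the head of $\alpha$. If $y^\varepsilon$ is the
letter of $\alpha$, then the head of $\gamma$ has acquired a letter
$y^{-\varepsilon}$ before it and a letter $y^{\varepsilon}$ after it.

Now let $j\ne i$, and let $\gamma$ correspond to a letter $x_{j+1}^{\eta}$ of
$w_i$. Bring its tail to the beginning of $X_{j+1}$, and pass it backwards over
all heads in $W_j$, one at a time. All new heads lie in $W_i$, so that $w_j$ is
not affected. The result is that the letter $x_{j+1}^\eta$ is replaced by
$w_j^{-1}x_j^\eta w_j$. Applying this to one letter of a cancelling pair
$x_{j+1}^{-1}x_{j+1}$, we can insert $r_j^{\pm1}$ at any place in any word for
$w_i$. This gives (b).
\end{proof}

\section{Crossing changes, commutators and the upper bounds}

Fix $2k$ distinct indices $p_1,q_1,\dots,p_k,q_k$ in $\{1,\dots,n\}$, and put
\[
N=\ncl{\,[x_{p_s},x_{q_s}]:\ s=1,\dots,k\,}\subset F\,.
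\]
We write $w\equiv w'$ if $w_iN=w_i'N$ for all $i$. Let $w^\sharp$ be the tuple
obtained from $w$ by multiplying, for each $s$, the entry $w_{p_s}$ on the left
by $x_{q_s}$, and the entry $w_{q_s-1}$ on the right by $x_{p_s}$. (An entry
may be multiplied on both sides.) Geometrically this adds $k$ clasps to the
diagram. The map $w\mapsto w^\sharp$ is a bijection of $F^n$, and
$w^\sharp\equiv v^\sharp$ if and only if $w\equiv v$.

\begin{prop}\label{pOne}
If $w'\equiv w^\sharp$, then $d_w(K(w),K(w'))\le k$.
\end{prop}

\begin{proof}
Let $\tilde F$ be the free group on $x_1,\dots,x_n$ and $k$ new letters
$y_1,\dots,y_k$. Define two homomorphisms $\phi,\psi:\tilde F\to F$, both the
identity on $F$, by
\[
\phi(y_s)=x_{p_s}\,,\qquad \psi(y_s)=x_{p_s}^{\,x_{q_s}}\,.
\]
The image of $(\phi,\psi):\tilde F\to F\times F$ contains the diagonal, and
also the images $(1,[x_{p_s},x_{q_s}])$ of the elements $x_{p_s}^{-1}y_s$.
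Hence it contains $1\times N$, and so all pairs $(g,g')$ with $gN=g'N$. (This
is the familiar fibre product argument of Mihailova.) Write $w'=v^\sharp$, so
that $v\equiv w$. We can then choose words $\tilde w_1,\dots,\tilde w_n$ in
$\tilde F$ with
\[
\phi(\tilde w_i)=w_i\,,\qquad \psi(\tilde w_i)=v_i\,.
\]

We construct a Gauss diagram $E$. Take the intervals $X_i,W_i$ as before, and
insert a new interval $Y_s$ between $X_{p_s}$ and $W_{p_s}$, to carry the tails
of the letters $y_s^{\pm1}$. Place in $W_i$ the heads spelling $\tilde w_i$.
At the end of $W_{q_s-1}$ add two more heads, spelling
$x_{p_s}^{\phantom{1}}x_{p_s}^{-1}$. Let $\gamma_s$ be the second of these two
arrows, and make its tail the last one in $X_{p_s}$. The added pairs cancel by
(OC) and (R2), and no head separates $X_{p_s}$ from $Y_s$. Therefore $E$
represents $K(\phi(\tilde w))=K(w)$.

Change the $k$ crossings $\gamma_s$, and call the new diagram $E'$. In $E'$ the
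arrow $\gamma_s$ is positive. Its head lies between $X_{p_s}$ and $Y_s$. Its
tail lies after all heads of $W_{q_s-1}$, and may be counted as a tail in
$X_{q_s}$. Thus $E'$ is a word presentation on the $n+k$ generators of
$\tilde F$, in which the underpass from $X_{p_s}$ to $Y_s$ carries the word
$x_{q_s}$. The relator of this underpass is $y_s^{-1}\psi(y_s)$. By Lemma
\ref{lMoves}(b), we may use these $k$ relators to replace each $\tilde w_i$ by
$\psi(\tilde w_i)=v_i$. After this the intervals $Y_s$ carry no tails, and on
forgetting them we have the diagram of $v^\sharp=w'$.
\end{proof}

\begin{exam}
The knot $T(2,2m+1)$ has a presentation with $n=2$ and $w_1=(x_2x_1)^m$. Take
$(p_1,q_1)=(1,2)$. Then $w_1^\sharp=x_2w_1x_1$ is congruent to
$x_1^{m+1}x_2^{m+1}$ modulo $N$. The arrows of the latter word can be deleted
by (OC) and (R1). The diagram is then left with a single overpass, and the
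remaining arrows disappear in the same way. So one welded crossing change
unknots $T(2,2m+1)$.
\end{exam}

The proposition can be combined with any number of the moves of Lemma
\ref{lMoves}, at no further cost.

\begin{defi}
Two tuples are \emph{equivalent}, $w\sim w'$, if they are joined by a sequence
of moves (a) of Lemma \ref{lMoves} and of the moves
\begin{itemize}
\item[(b$_N$)] replace $w_i$ by an element congruent to it modulo
$N\ncl{r_j(w):j\ne i}$.
\end{itemize}
An index $i$ is \emph{free} for $w$ if the group
$H_i(w)=F/N\ncl{r_j(w):j\ne i}$ is abelian. The tuple $w$ is \emph{flexible} if
all indices are free for it.
\end{defi}

The moves are reversible, because $r_j(w)$ does not depend on $w_i$ for
$j\ne i$. Note also that the generators $x_1,\dots,x_n$ are all conjugate in
$H_i(w)$, since a cycle stays connected when one edge is removed. Hence $i$ is
free exactly if they are all equal in $H_i(w)$.

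\begin{lemma}\label{lLift}
If $w\sim w'$, then there is a tuple $v\equiv w'$ with $K(v)=K(w)$.
\end{lemma}

\begin{proof}
We use induction on the number of moves. Suppose that $v\equiv w'$ and
$K(v)=K(w)$, and that $w''$ arises from $w'$ by one move at the index $i$. A
move (a) can be applied to $v$ as it is. For a move (b$_N$), observe that
\[
N\ncl{r_j(w'):j\ne i}=N\ncl{r_j(v):j\ne i}\,.
\]
So there is $\rho\in\ncl{r_j(v):j\ne i}$ with $v_i\rho N=w_i''N$. Replacing
$v_i$ by $v_i\rho$ does not change $K(v)$, by Lemma \ref{lMoves}(b).
\end{proof}

\begin{lemma}\label{lFree}
\begin{itemize}
\item[(i)] If $i$ is free for $w$, then replacing $w_i$ by an arbitrary element
of $F$ gives an equivalent tuple.
\item[(ii)] If $w$ is flexible and $N\ncl{r_i(w')}=N\ncl{r_i(w)}$ for each $i$,
then $w'$ is flexible and $w'\sim w$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $H_i(w)$ is generated by $x_i$. So any element of $F$ equals
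$x_i^mw_i$ in $H_i(w)$, for some $m$. Apply (a) $|m|$ times, and then (b$_N$).

(ii) Any tuple whose $j$-th entry is $w_j$ or $w_j'$, for each $j$, has the
same groups $H_i$ as $w$, and is therefore flexible. By (i), we can pass from
$w$ to $w'$ one entry at a time.
\end{proof}

\begin{theorem}\label{tCrit}
If $w$ and $w'$ are both equivalent to one flexible tuple, then
$d_w(K(w),K(w'))\le k$.
\end{theorem}

\begin{proof}
Let $f$ be the flexible tuple. By Lemma \ref{lLift} there is $v\equiv f$ with
$K(v)=K(w)$. By Lemma \ref{lFree}(ii), $v$ is flexible and $v\sim f\sim w'$.

Each entry of $v^\sharp$ has the form $gv_ih$, where, modulo $N$, the element
$g$ commutes with $x_i$ and $h$ commutes with $x_{i+1}$. So the relations
$x_{i+1}=x_i^{gv_ih}$ and $x_{i+1}=x_i^{v_i}$ are equivalent modulo $N$, and
Lemma \ref{lFree}(ii) gives $v^\sharp\sim v\sim w'$. By Lemma \ref{lLift}
again, there is $v'\equiv v^\sharp$ with $K(v')=K(w')$. Now apply Proposition
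\ref{pOne} to $v$ and $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
We may assume $b\ge2$. Put $k=b-1$ and $n=2k$. Take a diagram of $K$ with $b$
overpasses, and divide the first of them into $k$ overpasses by inserting empty
underpasses. This gives $K=K(w)$ with $w\in F^n$ and $w_1=\dots=w_{k-1}=1$.
Choose $(p_s,q_s)=(s,k+s)$.

Let $v$ be any tuple with $v_1=\dots=v_{k-1}=1$, and let $k\le i\le n$. In
$H_i(v)$ we have $x_1=\dots=x_k$. By the choice of $N$, this element commutes
with $x_{k+1},\dots,x_n$, so it is central. All generators are conjugate to it,
and hence $i$ is free for $v$.

By Lemma \ref{lFree}(i) we can therefore replace $w_k,\dots,w_n$ successively
by $1$. Thus $w\sim(1,\dots,1)$, and this tuple is flexible. The same argument
applies to $K'$, with the same $N$, and Theorem \ref{tCrit} finishes the proof.
\end{proof}

\begin{remark}
The proof did not use that the diagrams are classical. The bound holds for any
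two welded knots having Gauss diagrams with $b$ overpasses.
\end{remark}

For Theorem \ref{tB} we need the bridge form of a rational tangle.

\begin{lemma}\label{lRat}
Every rational tangle has a classical diagram in which each of the two strings
consists of an underpass, an overpass and an underpass, in this order.
\end{lemma}

\begin{proof}
This holds for the two crossingless tangles. Every rational tangle arises from
them by repeatedly twisting two neighbouring ends. Such a half twist creates
one crossing, at which one of the four underpasses, $\ell'$, goes under another
one, $\ell$. Push a thin finger of $\ell'$ along $\ell$, keeping it below
$\ell$, until it reaches the overpass adjoining $\ell$. On the way the finger
passes under the same overpasses as $\ell$ does, and meets no other strand.
This restores the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $k=u_q(K)$. A ball meeting a knot in a rational tangle is a regular
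neighbourhood of an arc with ends on the knot. By general position, and
induction on $k$, the $k$ replacements can thus be made simultaneously in
disjoint balls. So $K$ and the unknot have classical diagrams which agree
outside $k$ disjoint discs, and which in these discs have the form of Lemma
\ref{lRat}. As the replacements are proper, the strands outside the discs are
traversed in the same order and direction in both diagrams.

Divide the outer strands into overpasses and underpasses, so that each begins
and ends with an overpass. We obtain tuples $w,w'\in F^n$ for $K$ and the
unknot respectively. Let $X_{p_s}$ and $X_{q_s}$ be the two overpasses in the
$s$-th disc. By \eqref{red}, each $H_i(w')$ is a quotient of the group of the
unknot, so $w'$ is flexible.

The entries $w_i$ and $w'_i$ can differ only if $W_i$ lies in one of the discs,
say the $s$-th. In that case both are words in $x_{p_s}$ and $x_{q_s}$, and one
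of $x_i$, $x_{i+1}$ is $x_{p_s}$ or $x_{q_s}$. Modulo $N$, both relations
$r_i(w)=1$ and $r_i(w')=1$ are then equivalent to $x_i=x_{i+1}$. Lemma
\ref{lFree}(ii) gives $w\sim w'$, and Theorem \ref{tCrit} applies.
\end{proof}

\section{Lower bounds and composite knots}

Let $c(K)$ be the least number of relations $[x,y]=1$, with $x,y$ meridians,
which make $G(K)$ abelian. This is the algebraic Casson--Whitney number of
\cite{JKRS}. The following standard estimate contains Wendt's bound
\cite{We}; compare \cite{JKRS,LLW}.

\begin{prop}\label{pLow}
Every welded knot satisfies $c(K)\le u_w(K)$. If $K$ is classical and $p$ is an
odd prime, then $\dim H_1(D_K;\bZ_p)\le c(K)$.
\end{prop}

\begin{proof}
Let $K$ and $K'$ differ by a change of the arrow $\gamma$. Delete $\gamma$,
take the group of the remaining diagram, and let the two generators at the
former ends of $\gamma$ commute. The result is a quotient of each of $G(K)$ and
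$G(K')$ by one commutator of meridians, and the meridians of both groups map
onto the same conjugacy class. Hence $c(K)\le c(K')+1$, which gives the first
claim.

The Fox $p$-colourings of $K$ are the homomorphisms from $G(K)$ to the dihedral
group of order $2p$ which send meridians to reflections. They form a vector
space of dimension $1+\dim H_1(D_K;\bZ_p)$. That two given meridians have the
same image is one linear condition. Fewer than $\dim H_1(D_K;\bZ_p)$ such
conditions leave a non-constant colouring, and its image is not abelian.
\end{proof}

Theorem \ref{tC} follows from this proposition and the next theorem. For
summands of determinant different from $1$, the theorem is contained in
\cite{JKRS}. To treat all summands we use a result of Kronheimer and Mrowka
\cite[Corollary 7.17]{KM}: \emph{the group of a non-trivial classical knot has
an irreducible representation in $SU(2)$ in which the meridians have trace
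zero.} We then glue two representations with a complex parameter and look for a
root of a polynomial. This method is known from the theory of one-relator
products \cite{BMS,FHR}.

\begin{theorem}\label{tComp}
If $K_1$ and $K_2$ are non-trivial classical knots, then $c(K_1\#K_2)\ge2$.
\end{theorem}

\begin{proof}
For $i=1,2$, compose a representation of $G(K_i)$ as above with
$SU(2)\to SO(3)$, and multiply by the character which is $-1$ on meridians. We
obtain a homomorphism onto a group $\Gamma_i\subset O(3)$. A chosen meridian
maps to the reflection $r$ along a unit vector $\xi$, and after conjugation
$\xi$ is the same for both $i$. The group $\Gamma_i$ is not abelian: otherwise
all meridians would have the same image in $SU(2)$ up to sign, contradicting
irreducibility. Put $A_i=\Gamma_i\cap SO(3)$. Then $G(K_1\#K_2)$ maps onto
\[
\Gamma=\Gamma_1*_{\langle r\rangle}\Gamma_2=(A_1*A_2)\rtimes\langle r\rangle\,,
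\]
with meridians going to conjugates of $r$. It suffices to find, for each
$g\in A_1*A_2$, a non-abelian quotient of $\Gamma$ in which $r$ commutes with
$grg^{-1}$.

Write $g=g_1\cdots g_m$ in reduced form, with $1\ne g_s\in A_{i(s)}$. If $g_1$
or $g_m$ commutes with $r$, it can be omitted without changing the normal
closure of $[r,grg^{-1}]$. We omit such letters as long as possible. If then
$m\le1$, say $g\in A_1$, the quotient $\Gamma_2=\Gamma/\ncl{A_1}$ has the
required property. So assume
\begin{equation}\label{ends}
m\ge2\,,\qquad g_1\xi\ne\pm\xi\,,\qquad g_m\xi\ne\pm\xi\,.
\end{equation}

Let $E_1,E_2$ be two copies of the Euclidean plane $\xi^\perp$, so that
$\Gamma_i$ acts on $\bR\xi\oplus E_i$. Take unit vectors $e_i\in E_i$, to be
specified later, and $z\in\bC$. Define a symmetric bilinear form on
$V=\bC\otimes(\bR\xi\oplus E_1\oplus E_2)$ which extends the given forms on the
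subspaces $V_i=\bC\otimes(\bR\xi\oplus E_i)$, by putting
\[
\ip{v_1}{v_2}=z\,\ip{v_1}{e_1}\ip{e_2}{v_2}\qquad
\mbox{for } v_1\in E_1,\ v_2\in E_2\,.
\]
The form is non-degenerate on $V_i$, so $V=V_i\oplus V_i^\perp$ for every $z$.
Let $\Gamma_i$ act trivially on $V_i^\perp$. For both $i$ the element $r$ acts
by $v\mapsto v-2\ip{v}{\xi}\xi$. Thus $\Gamma$ acts on $V$ by isometries, and
the image is not abelian, since $\Gamma_1$ acts faithfully. The element
$grg^{-1}$ acts as the reflection along $g\xi$. It commutes with $r$ if
\[
f(z)=\ip{\xi}{g\xi}
\]
vanishes. We are done if $f$ is a non-constant polynomial.

Let $\pi_i:V\to V_i$ be the orthogonal projection. It is the identity on $V_i$,
and
\[
\pi_i(v)=\ip{v}{\xi}\,\xi+z\,\ip{v}{e_j}\,e_i\qquad
\mbox{for } v\in V_j,\ j\ne i\,.
\]
The letter $g_s$ acts as $1+(g_s-1)\pi_{i(s)}$. Expanding the product, we find
that $f(z)-1$ is the sum of the terms
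\[
\bigl\langle\xi,\ (g_{s_1}-1)\,\pi_{i(s_1)}\,(g_{s_2}-1)\cdots
\pi_{i(s_{l-1})}\,(g_{s_l}-1)\,\xi\bigr\rangle
\]
over all non-empty sequences $1\le s_1<\dots<s_l\le m$. Such a term is a
polynomial in $z$ of degree at most $l-1$. Only the full sequence contributes
to the coefficient of $z^{m-1}$, which is therefore
\[
\ip{\xi}{g_1e_{i(1)}}\ \cdot\
\prod_{s=2}^{m-1}\bigl(\ip{e_{i(s)}}{g_se_{i(s)}}-1\bigr)\ \cdot\
\ip{e_{i(m)}}{g_m\xi}\,.
\]
By \eqref{ends}, the first and the last factor vanish for only two choices of
the unit vector involved. A middle factor vanishes only if $e_{i(s)}$ lies on
the axis of the non-trivial rotation $g_s$. Hence $e_1$ and $e_2$ can be chosen
so that $f$ has degree $m-1\ge1$.
\end{proof}

\section{Applications}\label{sApp}

A non-trivial classical knot has non-abelian group, and hence $u_w\ge1$.
Together with Theorems \ref{tA} and \ref{tC} and Proposition \ref{pLow}, this
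determines $u_w$ for several large classes.

\begin{corollary}\label{cVal}
\begin{itemize}
\item[(i)] Every non-trivial $2$-bridge knot has $u_w=1$, and any two distinct
$2$-bridge knots have welded Gordian distance $1$.
\item[(ii)] The connected sum of two non-trivial $2$-bridge knots has $u_w=2$.
\item[(iii)] If $K$ has bridge number $b$ and $\dim H_1(D_K;\bZ_p)=b-1$ for
some odd prime $p$, then $u_w(K)=b-1$.\qed
\end{itemize}
\end{corollary}

This accounts for the last row of \eqref{tab}. The knots $T(2,2n+1)$ and $7_4$
fall under (i), and $4_1\#5_1$ under (ii). The knot $9_{49}$ has bridge number
$3$ and $H_1(D_K)=\bZ_5\oplus\bZ_5$, and the sum of $m$ copies of $T(2,6n+3)$
has bridge number $m+1$ and $\dim H_1(D_K;\bZ_3)=m$, so both fall under (iii).

As for the classical values, those of the torus knots and their sums follow
from the signature bound \cite{Mu}. The equality $u(7_4)=2$ is due to Lickorish
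\cite{Li}, and $u(9_{49})=u(4_1\#5_1)=3$ to Stoimenow \cite{St}. These three
values can be obtained from the linking form, and the table shows that the
corresponding criteria fail for $u_w$. The last column gives the following
statement.

\begin{corollary}
For every $m\ge1$, the unknotting number is unbounded on the classical knots of
welded unknotting number $m$.\qed
\end{corollary}

\begin{exam}
Theorem \ref{tB} can give more than Theorem \ref{tA}. In the pretzel knot
$P(2,3,n)$, with $n$ odd, replace the third column by a column with $-1$ half
twists. This is a proper rational replacement. The result $P(2,3,-1)$ is a
rational knot of determinant $1$, so it is trivial. Hence $u_w(P(2,3,n))\le1$.
For instance, the $3$-bridge knot $8_5=P(2,3,3)$ has $u_w=1$.
\end{exam}

\section{Conjectures and problems}

In all cases in which we have determined $u_w$, it equals the group invariant
$c$.

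\begin{question}
Is $u_w(K)=c(K)$ for every classical knot $K$?
\end{question}

If $k$ commutators of generators make the group of a classical diagram abelian,
then the corresponding tuple is flexible, by \eqref{red}. What is missing is an
equivalence of this tuple with one representing the unknot. This is a problem
of Andrews--Curtis type.

Theorem \ref{tC} is the case $n=2$ of the following statement, which we cannot
prove for any $n\ge3$. It would imply the corresponding open conjecture for
$u$.

\begin{conjecture}
A connected sum of $n$ non-trivial classical knots has $u_w\ge n$.
\end{conjecture}

Finally, Theorem \ref{tA} gives $u_w(T(p,q))\le\min(p,q)-1$, while the
Alexander module of a torus knot is cyclic.

\begin{question}
Is $u_w$ unbounded on torus knots?
\end{question}

\end{document}
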